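\documentclass[10pt,conference,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fb}{\bar F}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Join-the-Idle-Queue with Multiple Dispatchers\\ and General Service Requirements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Join-the-Idle-Queue (JIQ) scheme with $N$ servers, unequally loaded dispatchers, and service requirements that are only assumed to have a finite mean. For every load $\lambda<1$ we give a necessary and sufficient condition for the stationary probability of wait to vanish as $N\to\infty$. The condition does not depend on the service distribution, and it covers both non-uniform token allotment and token exchange. For a single dispatcher this proves a conjecture of Foss and Stolyar, who treated $\lambda<1/2$. In that case we also obtain an explicit bound for every $N$, with the exact exponential decay rate.

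When the condition fails, we show that the waiting time converges to that of an M/G/1 queue with an explicit load, in a parameter range that includes all $\lambda\le 3/5$. When jobs without a token are discarded, we determine the limiting blocking probability for all parameter values.
\end{abstract}

\section{Introduction}

{\em Background and motivation.}
Under the Join-the-Idle-Queue (JIQ) scheme \cite{BB08,Lu11}, each idle server keeps a token at one of the dispatchers, and a dispatcher spends a token to place a job. Van der Boor, Borst and Van Leeuwaarden \cite{BBL17} found that the scheme loses its asymptotic optimality when the dispatchers are unequally loaded. They computed the limiting blocking probability and mean wait, and proposed two remedies: non-uniform token allotment and token exchange.

Their blocking formula for the basic scheme rests on a product form and holds for phase-type service requirements. Their results on waiting and on the two remedies come from fixed points of fluid equations. These results assume exponential service requirements, and also assume that the many-server and stationary limits commute. The extension to other service distributions is left open in \cite{BBL17}.

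That extension contains a known open problem. For a single dispatcher and an arbitrary service distribution, Foss and Stolyar \cite{FS17} proved that the wait vanishes at loads below $1/2$, and conjectured that it does so at every load below $1$.

{\em Key contributions.}
We work with the stationary system and an arbitrary service distribution with finite mean. No interchange of limits is assumed.

1) We determine exactly when the probability of wait vanishes, for every subcritical load and any number of dispatchers. This proves the Foss--Stolyar conjecture. It also shows that the parameter settings proposed in \cite{BBL17} are necessary and sufficient for every service distribution, the critical exchange rate included.

2) For a single dispatcher we bound the probability of wait for every $N$, uniformly over service distributions, and identify its exponential decay rate.

3) We extend the mean-wait formula of \cite{BBL17} to a limit for the whole waiting-time distribution, under an explicit load condition. We extend their blocking formula to both remedies, with no load condition.

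{\em Discussion of related work.}
For one dispatcher, Stolyar \cite{St15} proved that the wait vanishes at every subcritical load if the hazard rate is decreasing. For several dispatchers he did so with equal loads and exponential service requirements \cite{St17}. Both papers allow heterogeneous servers, which we do not. Liu, Gong and Ying \cite{LGY22} treated Coxian service requirements and finite buffers, for a class of policies that contains single-dispatcher JIQ. They obtained a polynomially small probability of wait at load $1-N^{-\gamma}$, $0<\gamma<1/2$, and left arbitrary distributions and infinite buffers open. To our knowledge, $1/2$ has remained the best load threshold for arbitrary distributions; see also the recent discussion in \cite{You26}.

Several of our tools are borrowed. We count busy servers through the times at which jobs enter service, as in \cite{KR11,Reed09}. Our use of record times is in the spirit of the ballot theorems \cite{Takacs67}. The workload bound in the Appendix is a variant of one in \cite{FS17}. Averaging properties of the time-varying M/G/1 queue were exploited in a different mean-field model in \cite{RS05}. Finally, the energy arguments in Sections~\ref{sec:block} and~\ref{sec:queue} are modeled on the Popov and circle criteria of control theory \cite{Khalil02}.

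{\em Organization of the paper.}
Section~\ref{sec:model} describes the model and states the results. Section~\ref{sec:record} proves a bound for general dispatching rules, and Section~\ref{sec:tokens} combines it with the token dynamics. Sections~\ref{sec:block} and~\ref{sec:queue} analyze the fluid limits of the two scenarios. Section~\ref{sec:conc} describes what remains open. Three supporting lemmas are proved in the Appendix.

\section{Model description, notation and key results}\label{sec:model}

There are $N$ unit-speed first-come first-served servers with infinite buffers, and a fixed number $R\ge1$ of dispatchers. Dispatcher $r$ receives a Poisson stream of rate $\alpha_r\lambda N$, where $\alpha_r>0$ and $\sum_r\alpha_r=1$. Service requirements are independent copies of a random variable $S>0$ with $\E S=1$, distribution function $F$ and tail $\Fb=1-F$.

A server that runs out of work sends a token to dispatcher $r$ with probability $\beta_r>0$. At rate $\nu\ge0$, each outstanding token moves to a dispatcher drawn afresh from $\beta$. This family contains three schemes of \cite{BBL17}:
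\begin{itemize}
\item the basic scheme ($\beta_r=1/R$, $\nu=0$);
\item non-uniform token allotment (general $\beta$, $\nu=0$);
\item token exchange ($\beta_r=1/R$, $\nu>0$).
\end{itemize}

An arriving job uses a uniformly chosen token at its dispatcher, if there is one. Otherwise it is discarded in the \emph{blocking scenario}. In the \emph{queueing scenario} it is instead forwarded to a uniformly chosen server, whose token, if any, is revoked. We assume $\lambda<1$ in the queueing scenario. Both scenarios have a unique stationary regime (Lemma~\ref{lem:stab}). We write $B^N$ for the stationary blocking probability and $W^N$ for the stationary waiting time.

For $\lambda<1$, let $\lambda_2\in[0,\lambda]$ be the solution of
\begin{equation}\label{eq:l2}
\lambda_2=\sum_{r=1}^R\Big[\alpha_r\lambda-\beta_r\big(\lambda(1-\lambda_2)+\nu(1-\lambda)\big)\Big]^+ .
\end{equation}
It exists and is unique because the right-hand side is a contraction of $[0,\lambda]$. For the three schemes above, \eqref{eq:l2} is the fixed-point equation of \cite{BBL17} for the rate at which jobs are forwarded at random. Note that $\lambda_2=0$ if and only if
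\begin{equation}\label{eq:crit}
\alpha_r\lambda\le\beta_r\big(\lambda+\nu(1-\lambda)\big)\qquad\text{for all }r .
\end{equation}

\begin{theorem}[Vanishing wait]\label{thm:zero}
For every $F$ and every $\lambda<1$, we have $\PP(W^N>0)\to0$ as $N\to\infty$ if and only if \eqref{eq:crit} holds. In all cases,
\[
\liminf_{N\to\infty}\PP(W^N>0)\ge(1-\lambda)\lambda_2 .
\]
\end{theorem}

For non-uniform allotment, \eqref{eq:crit} says $\beta=\alpha$. For token exchange it says $\nu\ge\frac{\lambda}{1-\lambda}(R\max_r\alpha_r-1)$. For a single dispatcher it always holds, and we can be much more precise.

\begin{theorem}[Single dispatcher]\label{thm:single}
Let $R=1$. For every $F$, every $\lambda<1$ and every $N$,
\begin{equation}\label{eq:single}
\PP(W^N>0)\le\frac{e}{\lambda}\big(1+(1-\lambda)N\big)\big(\lambda e^{1-\lambda}\big)^N .
\end{equation}
For fixed $F$ and $\lambda$, moreover, $N^{-1}\log\PP(W^N>0)\to1-\lambda+\log\lambda$.
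\end{theorem}

The proof of \eqref{eq:single} only uses that a job never waits if it finds an idle server. It therefore also applies to Join-the-Shortest-Queue and to the central M/G/$N$ queue. Since $\lambda e^{1-\lambda}\le e^{-(1-\lambda)^2/2}$, the bound vanishes uniformly in $F$ even when $\lambda\to1$, provided $(1-\lambda)^2N\ge(1+\varepsilon)\log N$ for some $\varepsilon>0$.

Let $W_\rho$ denote the stationary waiting time in an M/G/1 queue with arrival rate $\rho$ and service distribution $F$, with $W_0=0$.

\begin{theorem}[Limiting waiting time]\label{thm:wait}
Let $\lambda<1$, and suppose that $\lambda_2=0$ or
\begin{equation}\label{eq:range}
3(2+\lambda)^2(\lambda-\lambda_2)<16(2+\lambda_2)(1-\lambda).
\end{equation}
Then $\PP(W^N>w)\to\PP(W_{\lambda_2}>w)$ for all $w\ge0$. In particular $\PP(W^N>0)\to\lambda_2$. If $\E S^2<\infty$, then also
\[
\E W^N\to\frac{\lambda_2\,\E S^2}{2(1-\lambda_2)} .
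\]
If $\lambda_2=0$, the stationary fraction of servers with workload above $w$ converges in probability to $\lambda\int_w^\infty\Fb(u)\dd u$.
\end{theorem}

Condition \eqref{eq:range} holds for all $R$, $\alpha$, $\beta$ and $\nu$ when $\lambda\le3/5$. It also holds whenever $\lambda_2\ge2\lambda-1$. For exponential service requirements the limiting mean is $\lambda_2/(1-\lambda_2)$, as in \cite[Theorem~2]{BBL17}. The last assertion with $R=1$ is the conjecture in the form stated in \cite{FS17}. That paper also allows other work-conserving disciplines and jobs of size zero, but neither affects the workloads.

\begin{theorem}[Limiting blocking probability]\label{thm:block}
For every $F$ and every $\lambda>0$, we have $B^N\to1-x^*/\lambda$, where $x^*$ is the largest solution in $[0,1]$ of
\begin{equation}\label{eq:x}
x=\sum_{r=1}^R\min\big\{\alpha_r\lambda,\ \beta_r(x+\nu(1-x))\big\}.
\end{equation}
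\end{theorem}

For the basic scheme $x^*=\min\{1,R\lambda\min_r\alpha_r\}$, which is \cite[Theorem~1]{BBL17}. For $\lambda<1$, blocking vanishes exactly when \eqref{eq:crit} holds, so the two scenarios share the same criterion.

\section{Record-time bound}\label{sec:record}

Waiting jobs can make the number of busy servers unusually large only if they enter service in a burst. When the backlog is at a record high, there has been no such burst, so all servers are unlikely to be busy. The backlog, however, needs exactly that event in order to set a new record. We make this precise below. A small linear drift is added to the backlog so that records keep occurring.

\subsection{General dispatching rules}

Consider $N$ initially empty servers with Poisson arrivals of rate $\Lambda$ and no losses. We allow any causal, non-preemptive rule that does not use a job's requirement before the job enters service. Thus the $j$-th job to enter service may be given the $j$-th term $S_j$ of an i.i.d.\ sequence. Its entry time $t_j$ is then a function of the arrival process, independent auxiliary randomness, and $S_1,\dots,S_{j-1}$.

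Let $X_0(t)$ be the number of busy servers, and fix a horizon $T$. Let $\Lambda Tp$ be the expected number of jobs that arrive in $[0,T]$ and have to wait. Let $\Lambda Tp_k$ be the expected number of these that find fewer than $k$ busy servers.

\begin{proposition}\label{prop:record}
For all $T,k,\eta>0$ and $z>1$,
\[
p\le\Big(1+\frac\Lambda\eta\Big)(p_k+\epsilon),\qquad\text{where }\epsilon=z^{1-k}e^{(\Lambda+\eta)(z-1)} .
\]
\end{proposition}

\begin{proof}
Let $Q(t)$ be the number of waiting jobs, and put
\[
H(t)=\sup_{0\le\tau\le t}\big(Q(\tau)+\eta\tau\big),\qquad D(t)=H(t)-Q(t)-\eta t\ge0 .
\]
We first show that, for each fixed $t$,
\begin{equation}\label{eq:chernoff}
\PP\big(X_0(t)\ge k,\ D(t)<1\big)\le\epsilon .
\end{equation}
Let $\psi(u)=\log(1+(z-1)\Fb(u))$. This function is non-increasing and right-continuous, with $\psi(0)=\log z$ and $\int_0^\infty\psi\le z-1$. Given the arrival process and the auxiliary randomness, the products
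\[
\prod_{j\le n:\ t_j\le t}z^{\one\{t_j+S_j>t\}}e^{-\psi(t-t_j)},\qquad n\ge0,
\]
form a mean-one martingale, which is constant once $n$ exceeds the number of arrivals by time $t$. Hence
\begin{equation}\label{eq:mart}
\E\Big[z^{X_0(t)}\exp\Big(-\sum_{t_j\le t}\psi(t-t_j)\Big)\,\Big|\,\text{arrivals}\Big]=1 .
\end{equation}

In an interval $(\tau,t]$, the number of entries into service minus the number of arrivals equals $Q(\tau)-Q(t)$. If $D(t)<1$, this is at most $\eta(t-\tau)+1$, also when $\tau<0$. For $0<c<\log z$ the set $\{\psi>c\}$ is an interval $[0,u_c)$. Take $\tau=t-u_c$ and integrate over $c$. With $a_i$ denoting the arrival times, we obtain on $\{D(t)<1\}$ that
\[
\sum_{t_j\le t}\psi(t-t_j)\le\sum_{a_i\le t}\psi(t-a_i)+\eta(z-1)+\log z .
\]
By \eqref{eq:mart} and the exponential formula for Poisson processes,
\[
\E\big[z^{X_0(t)};D(t)<1\big]\le ze^{\eta(z-1)}\,\E\exp\Big(\sum_{a_i\le t}\psi(t-a_i)\Big)\le ze^{(\Lambda+\eta)(z-1)} .
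\]
Markov's inequality gives \eqref{eq:chernoff}.

Between jumps, $H$ grows at rate $\eta$ when $D=0$ and is constant otherwise. It jumps only when an arriving job has to wait and finds $D<1$, and then by at most $1$. Since $H(0)=0$ and $H(T)\ge\eta T$,
\[
\eta\int_0^T\one\{D(t)>0\}\dd t\le\#\{\text{arrivals in $[0,T]$ that wait and find }D<1\}.
\]
Split these arrivals according to whether they find fewer than $k$ busy servers. The arrival intensity is $\Lambda$, so \eqref{eq:chernoff} yields
\[
\eta\int_0^T\PP(D(t)>0)\dd t\le\Lambda T(p_k+\epsilon).
\]
The proposition follows, because
\[
p\le p_k+\frac1T\int_0^T\PP(X_0(t)\ge k)\dd t\le p_k+\epsilon+\frac1T\int_0^T\PP(D(t)>0)\dd t. \qedhere
\]
\end{proof}

The queueing scenario is such a rule, and it is regenerative. Letting $T\to\infty$, we may therefore read $p$ and $p_k$ as stationary probabilities.

\subsection{Proof of Theorem~\ref{thm:single}}

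For $R=1$ we have $p_N=0$. The choice $\Lambda=\lambda N$, $k=N$, $z=1/\lambda$ and $\eta=\lambda/(1-\lambda)$ gives \eqref{eq:single}.

For the lower bound, consider the jobs that arrive in $(-T,0]$ and whose requirement exceeds their age at time $0$. Their number is Poisson with mean $\lambda_TN$, where $\lambda_T=\lambda\int_0^T\Fb$. If there are $N+1$ of them, at least one had to wait. Hence
\[
\lambda NT\,\PP(W^N>0)\ge e^{-\lambda_TN}\frac{(\lambda_TN)^{N+1}}{(N+1)!}.
\]
By Stirling's formula, $\liminf_N N^{-1}\log\PP(W^N>0)\ge1-\lambda_T+\log\lambda_T$. Now let $T\to\infty$. \qed

\section{Token dynamics}\label{sec:tokens}

From here on all systems are stationary and defined for $t\in\mathbb R$. Let $y^N$ be the fraction of idle servers and $X_r^N$ the number of tokens at dispatcher $r$. Put
\[
\rho_r=\frac{\alpha_r\lambda}{\beta_r},\qquad U_r^N=y^N-\frac{X_r^N}{\beta_rN},\qquad
\ell_r^N=\alpha_r\lambda\one\{X_r^N=0\},\qquad\ell^N=\sum_r\ell_r^N .
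\]
Thus $N\ell^N$ is the arrival rate of jobs that find no token. By definition,
\begin{equation}\label{eq:U}
\sum_r\beta_rU_r^N=0,\qquad U_r^N\le y^N,\qquad\ell_r^N(y^N-U_r^N)=0 .
\end{equation}

A newly issued token changes $U_r^N$ by a mean-zero amount, so the service distribution does not enter the drift of $U_r^N$. Arrivals that use a token contribute $-(\lambda-\ell^N)+\rho_r-\ell_r^N/\beta_r$ to the drift. Exchanges contribute $-\nu U_r^N$, and revocations contribute $-\ell^NU_r^N$. Hence $U_r^N(t)-\int_0^t\Delta_r^N$ is a martingale, where
\begin{equation}\label{eq:drift}
\Delta_r^N=\rho_r-\lambda+\ell^N-\frac{\ell_r^N}{\beta_r}-(\nu+\chi\ell^N)U_r^N .
\end{equation}
Here $\chi=1$ in the queueing scenario and $\chi=0$ in the blocking scenario. The jumps of $U_r^N$ have size at most $1/(\beta_rN)$ and mean rate at most $(2\lambda+\nu)N$.

\subsection{Vanishing wait}\label{sec:suff}

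We prove the sufficiency part of Theorem~\ref{thm:zero}. Condition \eqref{eq:crit} reads $\rho_r-\lambda\le\nu(1-\lambda)$.

Fix $0<\delta<(1-\lambda)/3$. Let $\phi$ equal $0$ below $1-\lambda-3\delta$, equal $1$ above $1-\lambda-2\delta$, and be linear in between. Apply Taylor's formula to a primitive of $\phi$ at the jumps of $U_r^N$. By stationarity,
\[
0\le\E\big[\phi(U_r^N)\Delta_r^N\big]+O(1/(\delta N)).
\]
By \eqref{eq:U}, we have $\phi(U_r^N)\le\phi(y^N)$ for all $r$, and $\phi(U_r^N)=0$ for at least one $r$. With $\beta_{\min}=\min_r\beta_r$, this gives
\[
\sum_r\beta_r\phi(U_r^N)\Big(\ell^N-\frac{\ell_r^N}{\beta_r}\Big)
=\ell^N\Big(\sum_r\beta_r\phi(U_r^N)-\phi(y^N)\Big)\le-\beta_{\min}\ell^N\phi(y^N).
\]
Since also $u\phi(u)\ge0$ for all $u$, we conclude that
\[
\beta_{\min}\E\big[\ell^N\phi(y^N)\big]\le\nu\sum_r\beta_r\E\big[\phi(U_r^N)(1-\lambda-U_r^N)^+\big]+O(1/(\delta N)).
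\]

Every sequence of values of $N$ has a subsequence along which the bounded vector $U^N(0)$ converges in law, say to $U$. Along this subsequence,
\[
\limsup_N\E\big[\ell^N;\,y^N\ge1-\lambda-2\delta\big]\le\delta\,c(\delta),\qquad
c(\delta)=\frac{3\nu}{\beta_{\min}}\sum_r\beta_r\PP(1-\lambda-3\delta<U_r<1-\lambda).
\]
The open intervals shrink to the empty set, so $c(\delta)\to0$ as $\delta\to0$.

Apply Proposition~\ref{prop:record} with $\Lambda=\lambda N$, $\eta=\delta N$, $k=(\lambda+2\delta)N$ and $z=(\lambda+2\delta)/(\lambda+\delta)$. Then $\epsilon\to0$, because $(\lambda+2\delta)\log z>\delta$. A job that waits has found no token, so $\lambda p_k\le\E[\ell^N;y^N\ge1-\lambda-2\delta]$. Therefore
\[
\limsup_N\PP(W^N>0)\le\frac{\lambda+\delta}{\lambda}\,c(\delta),
\]
and we let $\delta\to0$. \qed

\subsection{Stationary fluid limits}

Let $\mathcal L$ be the set of measurable functions $\mathbb R\to[0,\lambda]$, with the weak-$*$ topology of $L^\infty$. It is compact and metrizable. The martingales above have variance $O(1/N)$ on bounded intervals, and the drifts are bounded. Hence the processes $(\ell_r^N,U_r^N)_r$ are tight, with locally uniform convergence for the $U_r^N$.

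We call any subsequential limit in law $(\ell_r,U_r)_r$ a \emph{fluid limit}. It is stationary, and each $U_r$ is bounded and Lipschitz. With $\ell=\sum_r\ell_r$, it satisfies
\begin{equation}\label{eq:fluid}
U_r'=\rho_r-\lambda+\ell-\frac{\ell_r}{\beta_r}-(\nu+\chi\ell)U_r,\qquad\sum_r\beta_rU_r=0 .
\end{equation}
Here and below, relations between functions of time hold almost everywhere. We write $\Eb h=\E\int_0^1h(t)\dd t$.

In each scenario we will construct, for every $\ell\in\mathcal L$, a function $y_\ell$ with the following properties. It is bounded uniformly in $\ell$, and it agrees almost everywhere with a Lipschitz function. For each $t$, the map $\ell\mapsto y_\ell(t)$ is continuous, and
\begin{equation}\label{eq:y}
\E|y^N(t)-y_{\ell^N}(t)|\to0 .
\end{equation}
Then $\int_{-T}^T\big[(U_r-y_\ell)^++\ell_r|y_\ell-U_r|\big]\dd t$ is a bounded continuous functional. By \eqref{eq:U} and \eqref{eq:y}, its mean in the $N$-th system tends to zero. So in any fluid limit, $y=y_\ell$ and $u_r=y-U_r$ satisfy
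\begin{equation}\label{eq:compl}
u_r\ge0,\qquad y=\sum_r\beta_ru_r,\qquad\ell_ru_r=\ell_ru_r'=0 .
\end{equation}
The last identity holds because $u_r'=0$ almost everywhere on $\{u_r=0\}$.

\section{Fluid limit in the blocking scenario}\label{sec:block}

We prove Theorem~\ref{thm:block}. Jobs are admitted with intensity $N(\lambda-\ell^N)$, so we put
\[
y_\ell(t)=1-\int_0^\infty\Fb(u)\big(\lambda-\ell(t-u)\big)\dd u .
\]
Then $N(y_{\ell^N}(t)-y^N(t))$ is a compensated sum over admitted jobs, with variance at most $\lambda N$. This gives \eqref{eq:y}. Moreover $y'(t)=\int(\ell(t)-\ell(t-u))F(\mathrm du)$.

\emph{Fluid limits are constant in time.}
By \eqref{eq:fluid} and \eqref{eq:compl},
\[
0=\sum_r\ell_ru_r'=\ell y'-\sum_r\beta_r\big(\rho_r-\lambda+\ell-\nu U_r-U_r'\big)U_r' .
\]
We have $\sum_r\beta_rU_r'=0$, and $(\rho_r-\lambda-\nu U_r)U_r'$ is the derivative of a bounded stationary process. Taking means therefore gives
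\[
0=\frac12\int\Eb\big[(\ell(\cdot)-\ell(\cdot-u))^2\big]F(\mathrm du)+\sum_r\beta_r\Eb\big[(U_r')^2\big].
\]
Both terms vanish, so $y$, the $U_r$ and the $u_r$ are constant in time.

\emph{Fixed-point analysis.}
Put $x=1-y\in[0,1]$ and $\bar\ell_r=\int_0^\infty\Fb(u)\ell_r(-u)\dd u$. Then $\sum_r\bar\ell_r=\lambda-x$ and $\bar\ell_ru_r=0$. Averaging \eqref{eq:fluid} against $\Fb$ gives
\begin{equation}\label{eq:blockfp}
\bar\ell_r/\beta_r-\nu u_r=\rho_r-x-\nu(1-x).
\end{equation}
Hence $\bar\ell_r/\beta_r$ is the positive part of the right-hand side, and $x$ solves \eqref{eq:x}.

If $\nu>0$, the right-hand side of \eqref{eq:x} is concave and positive at $0$, so the solution is unique. If $\nu=0$, the solutions are the points of $[0,\min\{1,\min_r\rho_r\}]$. In that case either $x=1$, or some $u_r$ is positive and \eqref{eq:blockfp} gives $x=\rho_r$. So $x=x^*$ in all cases. By Little's law, $\lambda(1-B^N)=1-\E y^N\to x^*$. \qed

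\section{Fluid limit in the queueing scenario}\label{sec:queue}

\subsection{Server dynamics}

A busy server receives jobs at rate $\ell^N(t)$. We therefore describe the servers through a single queue with a time-varying arrival rate.

Given $\ell\in\mathcal L$, take an auxiliary Poisson process of intensity $\ell$ with i.i.d.\ marks of law $F$. We write $\mathsf P$ and $\mathsf E$ for probability and expectation over this process alone. For $\tau\le t$ and $w\ge0$, let
\[
Z(\tau,t)=t-\tau-(\text{sum of the marks in }(\tau,t]),\qquad
A_w(\tau,t)=\{w+Z(\tau',t)\ge0\text{ for all }\tau'\in[\tau,t]\}.
\]
For bounded $h$, define
\begin{align*}
g_\ell(t,w)&=\lambda\int_{-\infty}^t\mathsf E\big[\Fb(w+Z(\tau,t));A_w(\tau,t)\big]\dd\tau,\\
Kh(t)&=\int_{-\infty}^th(\tau)\,\mathsf E\big[\Fb(Z(\tau,t));A_0(\tau,t)\big]\dd\tau .
\end{align*}
We set $y_\ell=1-g_\ell(\cdot,0)=1-\lambda K1$. Let $g^N(t,w)$ be the fraction of servers with workload above $w$ at time $t$.

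\begin{lemma}[Law of large numbers]\label{lem:lln}
The functions $g_\ell$ are uniformly bounded. For all $t$ and $w\ge0$, the map $\ell\mapsto g_\ell(t,w)$ is continuous on $\mathcal L$, and $\E|g^N(t,w)-g_{\ell^N}(t,w)|\to0$.
\end{lemma}

Let $\pi(t)=\mathsf P(A_0(-\infty,t))$. This is the probability that a single server fed by the auxiliary process is idle at time $t$. Comparison with the case $\ell\equiv\lambda$ gives $1-\lambda\le\pi\le1$. An idle server stays idle until the next arrival, so
\begin{equation}\label{eq:pimono}
\pi(t)\exp\Big(\int_0^t\ell\Big)\quad\text{is non-decreasing in }t .
\end{equation}
For bounded functions we use the semi-inner product and seminorm
\[
\ip fh=\operatorname*{Lim}_{T\to\infty}\frac1T\int_0^T\frac{f(t)h(t)}{\pi(t)}\dd t,\qquad\|h\|^2=\ip hh,
\]
where $\operatorname{Lim}$ is the limit along an arbitrary fixed ultrafilter converging to infinity.

\begin{lemma}[Averaging operators]\label{lem:op}
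For every $\ell\in\mathcal L$ there is a positive linear operator $M$ on $L^\infty(\mathbb R)$ such that:
\begin{itemize}
\item[(a)] $K\pi=M\pi=\pi$ and $K\ell=1-\pi$;
\item[(b)] $y_\ell'=Ms-s$ in the sense of distributions, where $s=\lambda-\ell(1-y_\ell)$;
\item[(c)] $\|Mh\|\le\|h\|$ and $\|4Kh-h\|\le3\|h\|$ for all bounded $h$.
\end{itemize}
\end{lemma}

Here $s$ is the rate at which busy periods start, and $Ms$ is the rate at which they end. The two lemmas supply the properties of $y_\ell$ needed for \eqref{eq:compl}. Since Poisson arrivals see time averages,
\begin{equation}\label{eq:pasta}
\lambda\,\PP(W^N>w)=\E\big[\ell^N(0)\,g^N(0,w)\big].
\end{equation}
Furthermore $1-y_\ell=\lambda K1\ge\lambda K\pi\ge\lambda(1-\lambda)$. By Lemma~\ref{lem:lln} and stationarity,
\begin{equation}\label{eq:lower}
\PP(W^N>0)\ge(1-\lambda)\E\ell^N(0)-o(1).
\end{equation}

\subsection{Lower bound}

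We complete the proof of Theorem~\ref{thm:zero}. By \eqref{eq:lower}, it suffices to show that $\Eb\ell\ge\lambda_2$ in every fluid limit. We may assume $\lambda_2>0$.

Put $a^*=\lambda(1-\lambda_2)+\nu(1-\lambda)$ and $I=\{r:\rho_r>a^*\}$. Let $\alpha_I$ and $\beta_I$ be the sums of $\alpha_r$ and $\beta_r$ over $I$. Equation \eqref{eq:l2} can be written as
\[
\kappa:=\lambda(\alpha_I-\beta_I)+\nu(1-\beta_I)=(\lambda_2+\nu)(1-\beta_I\lambda).
\]
Thus $\kappa>0$, and in particular $\beta_I<1$.

Let $Y=1-\beta_I+\sum_{r\in I}\beta_rU_r$. From $U_r\le y$ and $\sum_r\beta_rU_r=0$ we get
\[
(1-\beta_I)(1-y)\le Y\le1-\beta_I(1-y).
\]
So $\log Y$ is bounded. Little's law gives $\Eb y=1-\lambda$, and hence $\Eb Y\le1-\beta_I\lambda$. By \eqref{eq:fluid},
\[
Y'=\kappa+\sum_{r\notin I}\ell_r-(\ell+\nu)Y .
\]
Divide by $Y$, take means and apply Jensen's inequality. This gives $\Eb\ell+\nu\ge\kappa/\Eb Y\ge\lambda_2+\nu$. \qed

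\subsection{Convergence to the fixed point}

\begin{proposition}\label{prop:fp}
Under \eqref{eq:range}, every fluid limit has $\ell\equiv\lambda_2$ almost surely.
\end{proposition}

\begin{proof}
Fix a sample path, and let $a^*$ be as above. Put $d=\ell-\lambda_2$, and let $a=Ms+\nu y$ be the rate at which tokens are supplied. Since $0\le y\le1$, we have $s\ge0$ and $a\ge0$. We bound $\ip d{a^*-a}$ from below using the dispatchers, and from above using the servers.

\emph{Dispatchers.}
By \eqref{eq:fluid} and Lemma~\ref{lem:op}(b),
\[
\xi_r:=u_r'+(\ell+\nu)u_r=a-\rho_r+\ell_r/\beta_r ,
\]
and $\ell_r\xi_r=0$ by \eqref{eq:compl}. Let $L(t)=\int_0^t\ell$. Integration by parts, $u_r\ge0$ and \eqref{eq:pimono} give
\[
\int_0^T\frac{\xi_r}{\pi}\dd t\ge\int_0^T\frac{(u_re^L)'}{\pi e^L}\dd t\ge-\frac{u_r(0)}{\pi(0)} .
\]
Hence $\ip1{\xi_r}\ge0$.

Put $d_r=\ell_r/\beta_r-(\rho_r-a^*)^+$ and $k_r=\min\{1,\rho_r/a^*\}$. We claim that
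\[
\|d_r\|^2\le k_r\ip{d_r}{a^*-a}.
\]
If $\rho_r\ge a^*$, then $\xi_r=d_r+a-a^*$ and $\ip{d_r}{\xi_r}=-(\rho_r-a^*)\ip1{\xi_r}\le0$, which is the claim. If $\rho_r<a^*$, then wherever $d_r\ne0$ we have $\xi_r=0$, and so $0<d_r=\rho_r-a\le k_r(a^*-a)$. The claim follows again.

By \eqref{eq:l2}, we have $\sum_r\beta_rd_r=d$ and $\sum_r\beta_rk_r=(\lambda-\lambda_2)/a^*$. The Cauchy--Schwarz inequality gives $\|d\|^2\le(\sum_r\beta_rk_r)\sum_r\beta_r\|d_r\|^2/k_r$, and therefore
\begin{equation}\label{eq:sector}
a^*\|d\|^2\le(\lambda-\lambda_2)\ip d{a^*-a}.
\end{equation}

\emph{Servers.}
Put $v=\ell+\pi-1$, so that $d-v=1-\lambda_2-\pi$. Lemma~\ref{lem:op}(a) gives $Kv=1-K1$. Hence $y=1-\lambda+\lambda Kv$ and $s=\lambda(\pi-v+\ell Kv)$, which yields
\begin{equation}\label{eq:supply}
a^*-a=\lambda\big(d-v+M(v-\ell Kv)-\nu Kv\big).
\end{equation}

The function $h=d-\lambda_2v=(1-\lambda_2)\ell-\lambda_2\pi$ satisfies $Kh=d-v$, so $h-Kh=(1-\lambda_2)v$. Squaring $\|4Kh-h\|\le3\|h\|$ gives $\ip h{h-Kh}\ge\frac23\|h-Kh\|^2$. Consequently
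\begin{equation}\label{eq:coercive}
\ip dv\ge m\|v\|^2,\qquad\text{where }m=(2+\lambda_2)/3 .
\end{equation}

By Lemma~\ref{lem:op}(c) we can write $Kv=\frac14v+\frac34\zeta$ with $\|\zeta\|\le\|v\|$. Pointwise, by Cauchy--Schwarz,
\[
(v-\ell Kv)^2\le\Big(1+\frac\ell2\Big)\Big[\Big(1-\frac\ell4\Big)v^2+\frac{3\ell}4\zeta^2\Big].
\]
After multiplying out, the coefficients of $v^2$ and $\zeta^2$ are both increasing in $\ell\in[0,1]$. Replacing $\ell$ by $\lambda$ shows that $\|v-\ell Kv\|\le(1+\lambda/2)\|v\|$. With \eqref{eq:supply}, \eqref{eq:coercive} and the contractivity of $M$, we obtain
\begin{align*}
\frac1\lambda\ip d{a^*-a}
&\le\|d\|^2+\Big[\Big(1+\frac\lambda2\Big)\|d\|\|v\|-m\|v\|^2\Big]+\frac\nu4\Big[3\|d\|\|v\|-m\|v\|^2\Big]\\
&\le\Big(1+\frac{(2+\lambda)^2+9\nu}{16m}\Big)\|d\|^2 .
\end{align*}

\emph{Combining the bounds.}
Insert this into \eqref{eq:sector}. Since $a^*=\lambda(\lambda-\lambda_2)+(\lambda+\nu)(1-\lambda)$ and $9\lambda\le(2+\lambda)^2$, we find
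\[
(1-\lambda)\|d\|^2\le\frac{(2+\lambda)^2(\lambda-\lambda_2)}{16m}\|d\|^2 .
\]
Under \eqref{eq:range} this forces $\|d\|=0$. The ultrafilter was arbitrary, so $T^{-1}\int_0^Td^2\to0$. By bounded convergence and stationarity, $\Eb[d^2]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wait}]
We have $\ell^N\to\lambda_2$ in probability in $\mathcal L$. Under \eqref{eq:range} this is Proposition~\ref{prop:fp}. For $\lambda_2=0$ it follows from Section~\ref{sec:suff} and \eqref{eq:lower}.

Hence $\E\ell^N(0)\to\lambda_2$, and by Lemma~\ref{lem:lln}, $g^N(0,w)\to g_{\lambda_2}(0,w)$ in probability. For $\lambda_2=0$ this limit equals $\lambda\int_w^\infty\Fb$.

By \eqref{eq:pasta}, $\PP(W^N>w)\to\lambda_2g_{\lambda_2}(0,w)/\lambda$. Follow the path $w+Z(\tau,0)$ as $\tau$ decreases, with $\ell\equiv\lambda_2$. While non-negative, it jumps below zero at rate $\lambda_2\Fb(w+Z(\tau,0))$. The limit is therefore the probability that the path ever becomes negative, which is $\PP(W_{\lambda_2}>w)$.

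Finally, \eqref{eq:pasta} and Lemma~\ref{lem:stab} bound $\PP(W^N>w)$ by a function of $w$ that is integrable when $\E S^2<\infty$. Dominated convergence and the Pollaczek--Khinchine formula give the limiting mean.
\end{proof}

\section{Conclusion}\label{sec:conc}

Whether JIQ eliminates waiting in a large system is decided by the token balance \eqref{eq:crit}, at every subcritical load and for every service distribution. The limiting blocking probability is equally insensitive. So is the decay rate of the probability of wait under a single dispatcher.

Two questions remain. First, we have not proved the limit in Theorem~\ref{thm:wait} when $\lambda_2>0$ and \eqref{eq:range} fails. This range lies within $\lambda>3/5$, and it includes the numerical examples for the basic scheme at $\lambda=0.9$ in \cite{BBL17}. There we only have the lower bound of Theorem~\ref{thm:zero}, although we expect the limit to hold. Second, our exchange mechanism redraws a token's location from $\beta$. Using non-uniform allotment together with uniform exchange, as in some figures of \cite{BBL17}, is not covered.

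\appendix

\subsection{Stability and a workload bound}

Let $S_1^e,S_2^e,\dots$ be i.i.d.\ with density $\Fb$, independent of $W_\lambda$. By the Pollaczek--Khinchine formula,
\[
\bar g(w):=\sum_{n\ge1}\lambda^n\,\PP(S_1^e+\dots+S_n^e>w)=\frac{\lambda}{1-\lambda}\PP(S_1^e+W_\lambda>w).
\]
This function tends to zero as $w\to\infty$, and it is integrable if $\E S^2<\infty$.

\begin{lemma}\label{lem:stab}
In both scenarios, the process of workloads and token locations is regenerative with finite mean cycle length. In the queueing scenario, $\E g^N(0,w)\le\bar g(w)$.
\end{lemma}

\begin{proof}
Since $\E S<\infty$, there is a concave, increasing, unbounded function $\varphi$ with $\varphi(0)=0$ whose primitive $\Phi(w)=\int_0^w\varphi$ has $\E\Phi(S)<\infty$. By subadditivity of $\varphi$, we have $\E\Phi(w+S)-\Phi(w)\le\varphi(w)+\E\Phi(S)$.

Let $V_i$ be the workloads. A busy server receives jobs at rate at most $\chi\lambda<1$. So the drift of $\sum_i\Phi(V_i)$ is at most
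\[
-(1-\chi\lambda)\sum_i\varphi(V_i)+\lambda N\,\E\Phi(S),
\]
which is below $-1$ outside a bounded set.

From a bounded set, the following happens within a fixed time with probability bounded away from zero. The system drains, $N$ arrivals in quick succession use up all tokens, and these jobs finish and send their tokens to dispatcher~1, with no other events in between. The resulting state is therefore positive recurrent, by the Foster--Lyapunov criterion \cite{MT93}.

Let $f$ be the stationary density on $(0,\infty)$ of the workload of a uniformly chosen server. It equals the rate per server at which a level is crossed downward, and hence also upward. Idle servers receive at most $\lambda N$ jobs per unit time in total, and each busy server receives at most $\lambda$. Thus $f\le\lambda\Fb+\lambda f*\Fb$, and iteration gives $f\le\sum_{n\ge1}\lambda^n\Fb^{*n}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lln}}

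We first show that $g_\ell(t,w)\le\bar g(w)$. As $\tau$ decreases, the path $w+Z(\tau,t)$ rises at unit speed and jumps downward. Its occupation density at a level $b$ is the number of upward passages through $b$. By comparison with $\ell\equiv\lambda$, a first passage occurs with probability at most $\PP(W_\lambda\ge w-b)$. Each passage is the last with conditional probability at least $1-\lambda$. Integrating against $\lambda\Fb(b)\dd b$ gives the bound.

It suffices to prove the other assertions at time $0$. Fix $T>0$. For $-T\le t\le u$, put $G^N(t,u)=g^N(t,u-t)$. This is the fraction of servers whose present work lasts beyond time $u$. For fixed $u$, the process $NG^N(\cdot,u)$ is a counting process bounded by $N$. Computing its intensity gives
\begin{multline}\label{eq:takacs}
G^N(t,u)=G^N(-T,u)+\varepsilon^N(t,u)\\
+\int_{-T}^t\Big(\lambda\Fb(u-\tau)+\ell^N(\tau)\Big[\int_{(0,u-\tau]}G^N(\tau,u-b)F(\mathrm db)-G^N(\tau,u)\Big]\Big)\dd\tau ,
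\end{multline}
where $\varepsilon^N(\cdot,u)$ is a martingale with second moment at most $1/N$.

Drop $\varepsilon^N$ from \eqref{eq:takacs}, keeping $\ell^N$ and the initial data. Conditioning on the last auxiliary point before $t$ shows that the resulting linear equation is solved by
\begin{equation}\label{eq:fk}
\lambda\int_{-T}^t\mathsf E\big[\Fb(w+Z(\tau,t));A_w(\tau,t)\big]\dd\tau
+\mathsf E\big[g^N(-T,w+Z(-T,t));A_w(-T,t)\big],
\end{equation}
where $w=u-t$ and the auxiliary intensity is $\ell^N$. By Gronwall's inequality, applied uniformly in $u$, the mean absolute difference between $g^N(0,w)$ and \eqref{eq:fk} at $t=0$ is at most $e^{2T}N^{-1/2}$.

By the Markov property, $g_{\ell^N}(0,w)$ is also given by \eqref{eq:fk}, with $g_{\ell^N}$ in place of $g^N$ in the second term. Let $Z^\lambda$ be the process $Z$ for $\ell\equiv\lambda$. For any $c>0$, both versions of the second term have mean at most
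\[
\bar g(c)+\frac{1}{1-\lambda}\mathsf P(Z^\lambda(-T,0)<c).
\]
Letting $N$, then $T$, then $c$ tend to infinity proves the convergence.

The same estimate shows that the first term of \eqref{eq:fk} approximates $g_\ell(0,w)$ uniformly in $\ell$ as $T\to\infty$. Its integrand has the form
\[
e^{-\int_\tau^0\ell}\sum_{n\ge0}\frac1{n!}\int_{[\tau,0]^n}f_n(t_1,\dots,t_n)\prod_{i=1}^n\ell(t_i)\dd t_i ,
\]
where $0\le f_n\le1$ and $f_n$ does not depend on $\ell$. Each term is weak-$*$ continuous, and the series converges uniformly. Continuity of $\ell\mapsto g_\ell(0,w)$ follows. \qed

\subsection{Proof of Lemma~\ref{lem:op}}

Let $\sigma_u(\tau)=\inf\{t\ge\tau:Z(\tau,t)>u\}$. This is the time at which a server with workload $u$ at time $\tau$ becomes idle. By the strong Markov property, the operators $P_uf(\tau)=\mathsf Ef(\sigma_u(\tau))$ form a semigroup.

\emph{Part (a).}
Write $Z(\tau,t)=Z(t)-Z(\tau)$ for a two-sided process $Z(\cdot)$. Call $t$ a ladder time if $A_0(-\infty,t)$ holds. Up to countable sets, $Z(\cdot)$ maps the ladder times bijectively onto $\mathbb R$. This map preserves Lebesgue measure and turns $\sigma_u$ into translation by $u$. Whether $\tau$ is a ladder time is independent of $\sigma_u(\tau)$. Taking expectations therefore gives
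\begin{equation}\label{eq:inv}
\int\pi\,P_uf=\int\pi f\qquad\text{for }f\ge0 .
\end{equation}

Likewise, $t\mapsto Z(\tau,t)$ is a measure-preserving map from $\{t:A_0(\tau,t)\text{ holds}\}$ onto $[0,\infty)$, with inverse $u\mapsto\sigma_u(\tau)$. For integrable $f$ and bounded $h$, this gives the first of the identities
\begin{equation}\label{eq:dual}
\int f\,Kh=\int h\int_0^\infty P_uf\ \Fb(u)\dd u,\qquad\int f\,Mh=\int h\int_0^\infty P_uf\ F(\mathrm du).
\end{equation}
The second identity defines $M$; by \eqref{eq:inv} and $\pi\ge1-\lambda$, it determines a bounded function $Mh$. Now \eqref{eq:inv} gives $K\pi=M\pi=\pi$. Finally, $K\ell(t)$ is the probability that $Z(\tau,t)$ ever jumps below zero as $\tau$ decreases, which is $1-\pi(t)$.

\emph{Part (b).}
Let $f$ be smooth with compact support, and put $\Gamma=\int P_uf\,F(\mathrm du)-f$. This function is integrable by \eqref{eq:inv}. The process $u\mapsto\sigma_u$ moves at unit speed. At position $t$ it jumps at rate $\ell(t)$ to an independent copy of $\sigma_S(t)$. Hence
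\[
P_uf-f=\int_0^uP_b(f'+\ell\Gamma)\dd b .
\]
Integrate against $F(\mathrm du)$ and then against $\lambda\dd\tau$. By \eqref{eq:dual}, we get $\lambda\int\Gamma=\int(1-y_\ell)(f'+\ell\Gamma)$. Equivalently,
\[
\int(1-y_\ell)f'=\int s\,\Gamma=\int f\,(Ms-s).
\]

\emph{Part (c).}
By Jensen's inequality and \eqref{eq:inv}, each $P_u$ is a contraction on $L^2(\pi\dd t)$. For continuous $f$ with compact support, $P_uf\to f$ pointwise as $u\downarrow0$. Together with contractivity, this makes the semigroup strongly continuous.

By Sz.-Nagy's dilation theorem \cite[Chapter~I]{SF70}, a strongly continuous contraction semigroup on a Hilbert space is the compression of a unitary group. By the spectral theorem, the operator $\int P_u\,\mu(\mathrm du)$ then has norm at most $\sup_\omega|\int e^{i\omega u}\mu(\mathrm du)|$, for any finite signed measure $\mu$ on $[0,\infty)$.

Take $\mu=4\Fb(u)\dd u-\delta_0$. The density $\Fb$ is non-increasing, so it is a mixture of uniform densities on intervals $[0,b]$. With $\theta=\omega b/2$, it therefore suffices to show that
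\[
\Big|4e^{i\theta}\frac{\sin\theta}{\theta}-1\Big|\le3,\qquad\text{that is,}\qquad
J(\theta):=\theta^2+\theta\sin\theta\cos\theta-2\sin^2\theta\ge0 .
\]
The function $J$ is even. For $\theta\ge2$ we have $J\ge\theta^2-\theta/2-2>0$. On $[0,2]$ we have $J(0)=J'(0)=0$ and $J''=4\sin\theta\,(\sin\theta-\theta\cos\theta)\ge0$. By \eqref{eq:dual} and duality, $M$ and $4K-\mathrm{Id}$ thus have norms at most $1$ and $3$ on $L^2(\mathrm dt/\pi)$.

It remains to pass to time averages. Let $C$ be $K$ or $M$, and let $V$ be an independent variable with law $\Fb(u)\dd u$ or $F$, respectively. On $[0,T]$, the difference $Ch-C(h\one_{[0,T]})$ equals $C(h\one_{(-\infty,0)})$. Its absolute value is at most a constant times $C(\pi\one_{(-\infty,0)})\le1$. Since $C\pi=\pi$,
\[
\int_0^TC(\pi\one_{(-\infty,0)})\dd t=\int_0^T\pi(\tau)\,\mathsf P(\sigma_V(\tau)>T)\dd\tau=o(T).
\]
The last step holds because $\sigma_V(\tau)-\tau$ is stochastically dominated by its value for $\ell\equiv\lambda$, which is almost surely finite. Applying the $L^2$ bounds to $h\one_{[0,T]}$ and dividing by $T$ proves (c). \qed

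\end{document}
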